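\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Characterizations and Depths of General $s$-Plateaued Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition of $V_n^{(p)}$ into $K$ sets is $s$-plateaued of depth $K$ if every balanced assignment of values in $\F_p$ to its sets gives an $s$-plateaued function. The case $s=0$ is that of bent partitions. Characterizations were known for symmetric partitions in odd characteristic and for weakly regular bent partitions. We characterize all $s$-plateaued partitions of depth $K\geq4$, for every prime $p$. If $p\geq5$ or $s=0$, the known sufficient condition on the duals of the component functions is necessary. For $p=2,3$ it is not, and we construct balanced plateaued partitions whose functions have different Walsh supports. We determine the parameters $(p,n,s,K)$ that occur, except when $p=3$, $K=3^m$, and $n-s$ is odd with $2m<n-s<5m$. The depth is a power of $p$ when $p$ is odd, whereas every $K\equiv2\pmod4$ occurs when $p=2$. Finally, every bent partition of depth $p^{n/2}\geq5$ is obtained from a spread, and so is every bent partition of depth at least $2p^{n/3}$. This fails at depth $p^{n/4}$, where we construct bent partitions that are not weakly regular for odd $p$.
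\end{abstract}

\section{Introduction}

Plateaued functions \cite{ZZ} are the functions whose nonzero Walsh coefficients all have the same absolute value. They include the bent functions and are used in cryptography, coding theory and sequence design. Anbar and Meidl \cite{AM} introduced bent partitions, each of which yields many bent functions at once. They asked whether the depth of a bent partition is always a power of $p$, and whether a bent partition of $V_n^{(p)}$ of depth $p^{n/2}$ must come from a spread.

Wang, Wei, Fu, Li and Li \cite{Pl} extended the notion to $s$-plateaued partitions $\Gamma=\{A_i,1\leq i\leq K\}$. They characterized those with $p$ odd, $K\geq5$ and $-A_i=A_i$ for all $i$ \cite[Theorem 6]{Pl}, and obtained a partial answer to the spread question under this symmetry assumption \cite[Theorem 7]{Pl}. They asked whether a partition of depth $K>4$ can generate balanced functions, and whether the generated functions have a common Walsh support when the symmetry is dropped.

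More is known for $s=0$. A bent partition is called weakly regular if all functions it generates are weakly regular, which is automatic for $p=2$. The depth was shown to be a power of $p$ in \cite{WWF} for weakly regular bent partitions, and by Wu \cite{Wu} for all bent partitions. The recent paper \cite{WR} characterizes weakly regular bent partitions and settles the spread question for them when $n\geq4$. It also reports that all known bent partitions are weakly regular.

In this paper we assume neither symmetry nor regularity. For $K\geq4$ we prove the following.
\begin{itemize}
\item $\Gamma$ is $s$-plateaued if and only if the sums of each character over $A_1,\dots,A_K$ follow one of three explicit patterns (Theorem \ref{main}). If $p\geq5$ or $s=0$, this is equivalent to the sufficient condition of \cite[Proposition 3]{Pl} (Theorem \ref{dual}).
\item The two questions from \cite{Pl} have one answer for $p\geq5$ and the opposite answer for $p=2,3$ (Corollary \ref{questions}).
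\item The possible depths are determined for all $p,n,s$, apart from one range with $p=3$ and $n-s$ odd (Theorem \ref{depth}). Wu's theorem extends to all $s$ for odd $p$, and fails for $p=2$ and $s\geq1$.
\item The spread question is answered for all bent partitions (Theorem \ref{max}). Moreover, depth at least $2p^{n/3}$ already forces a spread (Theorem \ref{large}), while depth $p^{n/4}$ does not (Theorem \ref{nwr}).
\end{itemize}
The device of comparing Walsh coefficients before and after two cells are exchanged comes from \cite{WWF,Pl}. Our classification rests on performing several disjoint exchanges at once.

Section II contains the preliminaries. Section III proves the characterizations. Section IV gives the constructions and determines the depths. Section V treats spreads, and Section VI lists what remains open.

\section{Preliminaries}

\subsection{Some notations}
\begin{itemize}
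\item $p$ is a prime and $\zeta=e^{2\pi\sqrt{-1}/p}$. For $p=3$ we also write $\omega=\zeta$.
\item $V=V_n^{(p)}$ is an $n$-dimensional vector space over $\F_p$ with a nondegenerate inner product $\langle\,,\rangle$. A \emph{flat} is a coset of a subspace.
\item For $D\subseteq V$, we put $D^*=D\setminus\{0\}$ and $\chi_a(D)=\sum_{x\in D}\zeta^{\langle a,x\rangle}$. The subspace orthogonal to $D$ is $D^\perp$.
\item $\delta_D$ is the indicator function of $D$, $\delta_0=\delta_{\{0\}}$, and $\delta_{i,j}$ is the Kronecker symbol.
\item $\Tr$ is the absolute trace of the finite field at hand.
\item $\ee_i$ is the $i$-th unit vector and $\one$ is the all-one vector of $\mathbb{C}^K$.
\item Throughout, $0\leq s<n$, $p\mid K$ and $K\geq4$. We put $R=p^{(n+s)/2}$. For $p=2,3$ we put $T=R/|1-\zeta|$, so that $T=R/2$ and $T=R/\sqrt3$, respectively.
\end{itemize}

\subsection{Some results on plateaued functions and partitions}

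The Walsh transform of $f:V\to\F_p$ is $W_f(a)=\sum_x\zeta^{f(x)-\langle a,x\rangle}$, and its support is denoted by $S_f$. The function $f$ is balanced if and only if $0\notin S_f$. It is \emph{$s$-plateaued} if $|W_f(a)|\in\{0,R\}$ for all $a$. In that case $|S_f|=p^{n-s}$, and
\[
W_f(a)=\epsilon_f(a)R\zeta^{f^*(a)},\qquad a\in S_f,
\]
where $\epsilon_f(a)\in\{\pm1,\pm\sqrt{-1}\}$ and $f^*:S_f\to\F_p$ is the \emph{dual} of $f$ (see \cite[Section II]{Pl}). For $p=2$, the sum $n+s$ is even and we take $\epsilon_f=1$. If $\epsilon_f$ is constant, $f$ is \emph{weakly regular}. The components of $F:V\to V_m^{(p)}$ are the functions $F_c=\langle c,F\rangle$ with $c\neq0$.

Let $\Gamma=\{A_i,1\leq i\leq K\}$ be a partition of $V$ into nonempty \emph{cells}, and define its \emph{label map} by $F(x)=i$ for $x\in A_i$. The functions \emph{generated} by $\Gamma$ are the functions $B(F)$, where $B:\{1,\dots,K\}\to\F_p$ is balanced. The partition is \emph{$s$-plateaued} if all of them are $s$-plateaued. Depths $2$ and $3$ are omitted, since there the partitions are just the preimage set partitions of Boolean and ternary plateaued functions \cite[Remark 1]{Pl}.

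We work with the vectors $z(a)\in\Z[\zeta]^K$ given by $z_i(a)=\chi_{-a}(A_i)$. They satisfy
\begin{equation}\label{walsh}
W_{B(F)}(a)=\sum_i\zeta^{B(i)}z_i(a),
\end{equation}
\begin{equation}\label{pars}
\sum_iz_i(a)=p^n\delta_0(a),\qquad \sum_az_i(a)\overline{z_j(a)}=p^n|A_i|\delta_{i,j}.
\end{equation}
For $t\in\F_p^*$, the vector $z(ta)$ is the image of $z(a)$ under the automorphism $\zeta\mapsto\zeta^t$. We will also use that $\{A_i\times V_{s'}^{(p)}\}$ is $(s+s')$-plateaued whenever $\{A_i\}$ is $s$-plateaued.

\subsection{Some results on spreads}

Let $q=p^e$. A \emph{spread} of $V_{2e}^{(p)}$ is a family $U_0,\dots,U_q$ of subspaces of order $q$ that meet pairwise in $0$. Let $K\mid q$. Divide $U_1^*,\dots,U_q^*$ into $K$ groups of equal size, add $U_0$ to one group, and form the union of each group. The preimages of these $K$ sets under a surjective affine map $V\to V_{2e}^{(p)}$ form a partition, which we say is \emph{obtained from a spread}. Translations are thus allowed. Such a partition is $(n-2e)$-plateaued by \eqref{walsh}, because $\chi_{-a}(U_j^*)=q\delta_{U_j^\perp}(a)-1$ and the $U_j^\perp$ again form a spread.

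We need the following theorem of Metsch \cite{Metsch}, in the form given in \cite[Section 9.1]{DKT}.

\begin{lemma}[Metsch]\label{metsch}
Consider a connected $k$-regular graph in which adjacent vertices have $\lambda$ common neighbours and nonadjacent vertices have at most $\mu$, where $\mu\geq1$. Let $\nu$ be a positive integer with
\[
\lambda+1>(2\nu-1)(\mu-1),\qquad k<(\nu+1)\big(\lambda+1-\tfrac{\nu}{2}(\mu-1)\big).
\]
Call a maximal clique with at least $\lambda+2-(\nu-1)(\mu-1)$ vertices a line. Then every vertex lies on at most $\nu$ lines, and every edge lies on exactly one line.
\end{lemma}

The next lemma is a version for elementary abelian groups of the Bruck--Metsch completion theorem \cite{Bruck,Metsch}.

\begin{lemma}\label{net}
Let $|V|=q^2$ with $q$ a power of $p$, and let $t\geq1$ satisfy $q-1>(4t-3)(t^2-t-1)$. Let $D=-D\subseteq V^*$ have size $t(q-1)$, and suppose that $\chi_a(D)\in\{q-t,-t\}$ for all $a\neq0$. Then $D\cup\{0\}$ is the union of $t$ subspaces of order $q$ that meet pairwise in $0$.
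\end{lemma}

\begin{proof}
The adjacency matrix $M$ of the Cayley graph of $D$ satisfies $(M+tI)(M-(q-t)I)=t(t-1)J$, where $J$ is the all-one matrix. So the graph is strongly regular with $\lambda=q+t^2-3t$ and $\mu=t^2-t$. If $t=1$, then $\mu=0$ and $D\cup\{0\}$ is a subspace.

Let $t\geq2$ and $\nu=2t-1$. Then $\lambda+1\geq q-1>(2\nu-1)(\mu-1)$, and
\[
(\nu+1)\big(\lambda+1-\tfrac\nu2(\mu-1)\big)=t\big(2(\lambda+1)-\nu(\mu-1)\big)>t(q-1).
\]
Hence Lemma \ref{metsch} applies. The same inequalities give $|L|>\nu$ and $q/2<|L|\leq\lambda+2<2q$ for every line $L$.

Let $L$ be a line through $0$. The sets $L-x$, $x\in L$, are lines through $0$, so two of them coincide. Thus $L+h=L$ for some $h\neq0$. Every $L-x$ then contains the edge $\{0,h\}$, and so equals $L$. Therefore $L$ is a subspace, and its order must be $q$. The lines through $0$ partition $D$, so there are $t$ of them.
\end{proof}

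\section{Characterizations of $s$-plateaued partitions}

A \emph{spike} is a vector $d\ee_i$ with $|d|=R$. For $p=2,3$, a \emph{dipole} is a vector $d(\ee_i-\zeta^b\ee_j)$ with $i\neq j$, $b\in\F_p$ and $|d|=T$. There are no dipoles for $p\geq5$. We first classify the possibilities for a single character.

\begin{lemma}\label{local}
Let $z\in\Z[\zeta]^K$, and put $z(B)=\sum_i\zeta^{B(i)}z_i$. Suppose that $|z(B)|\in\{0,R\}$ for every balanced $B$. Then $z=\kappa\one+u$, where $u$ is zero, a spike or a dipole, or else $(p,K)=(3,6)$ and $u=d(\ee_i+\ee_j+\ee_k)$ with $i,j,k$ distinct and $|d|=T$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a most frequent entry of $z$, and let $h$ be the number of entries different from $\kappa$. If $h\leq1$, then $u=z-\kappa\one$ is zero or a spike. In general there are $\min(h,\lfloor K/2\rfloor)$ disjoint pairs of indices $\{i,j\}$ with $z_i\neq z_j$. We call such pairs \emph{unequal}.

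\emph{Case I: $p\geq5$.} Suppose that $h\geq2$, and let $\{i,j\}$, $\{k,l\}$ be disjoint unequal pairs. Take a balanced $B$ with four distinct values at $i,j,k,l$, and put
\[
w=z(B),\quad x=(\zeta^{B(j)}-\zeta^{B(i)})(z_i-z_j),\quad y=(\zeta^{B(l)}-\zeta^{B(k)})(z_k-z_l).
\]
By exchanging the values of $B$ on one or both pairs, we see that $w$, $w+x$, $w+y$ and $w+x+y$ have absolute values in $\{0,R\}$.

We claim that $(x/y)^2$ is real. If none of the four numbers vanishes, then
\[
2\,\mathrm{Re}(x\overline y)=|w+x+y|^2+|w|^2-|w+x|^2-|w+y|^2=0,
\]
and the claim holds. Otherwise we may assume $w=0$, since the exchanges only alter the signs of $x$ and $y$. Then $|x|=|y|=R$ and $|x+y|\in\{0,R\}$. So $x/y$ is $-1$ or a primitive cube root of unity, and the latter does not lie in $\mathbb{Q}(\zeta)$. This proves the claim.

Now $(\zeta^b-\zeta^{b'})^2$ is a real multiple of $\zeta^{b+b'}$. Hence
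\[
\zeta^{B(i)+B(j)-B(k)-B(l)}\Big(\frac{z_i-z_j}{z_k-z_l}\Big)^2
\]
is real and nonzero. The two choices $(0,3,1,2)$ and $(0,1,2,3)$ for $(B(i),B(j),B(k),B(l))$ show that $\zeta^4$ is real, which is false. So $h\leq1$.

\emph{Case II: $p=2$.} Split the indices into pairs $\{i,j\}$. All the sums $\sum\pm(z_i-z_j)$ lie in $\{0,\pm R\}$. Three unequal pairs would give at least four different sums. If there are exactly two unequal pairs, both differences must be $\pm T$. Hence $u$ is a dipole when $h=2$, and $h\geq3$ is impossible when $K\geq6$. If $K=4$ and $h=3$, say $z_1<z_2<z_3<z_4$, then two splittings give $z_2-z_1=T=z_4-z_1$, a contradiction.

\emph{Case III: $p=3$.} Let $C=\{1,\omega,\omega^2\}$ and $\Omega=\{w\in\mathbb{C}:|w|\in\{0,R\}\}$. If $L\neq0$ and $w+CL\subseteq\Omega$, then
\begin{equation}\label{tri}
w=0\ \text{ and }\ |L|=R,\qquad\text{or}\qquad w\in-CL\ \text{ and }\ |L|=T.
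\end{equation}
Indeed, either the three points lie on the circle of radius $R$, which then has centre $w$, or one of them is $0$.

Split the indices into triples. As $B$ runs over the bijections from a triple $J=\{i,j,k\}$ to $\F_3$, the contribution of $J$ to $z(B)$ runs over
\[
X_J=CL_J^+\cup CL_J^-,\qquad L_J^\pm=z_i+\omega^{\pm1}z_j+\omega^{\mp1}z_k.
\]
The sumset $\sum_JX_J$ is contained in $\Omega$. We have $X_J=\{0\}$ if and only if $z$ is constant on $J$. Also, $L_J^+\in CL_J^-$ if and only if two of $z_i,z_j,z_k$ agree.

Suppose that $z$ is nonconstant on two triples $J$ and $J'$. Take nonzero $L\in X_J$ and $L'\in X_{J'}$, and let $w$ be any total contribution of the other triples. Applying \eqref{tri} to each of the three points of $w+CL'$ gives $|L|=T$ and $w+CL'=-CL$. Comparing centroids, we get $w=0$ and $L'\in-CL$. Since $w$ was arbitrary, $z$ is constant on all other triples. Moreover $0\notin X_{J'}$, because $L\notin\Omega$. So both $L_{J'}^\pm$ lie in $-CL$, and two entries on $J'$ agree. The same holds for $J$. We have shown:
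\begin{itemize}
\item[$(*)$] In any splitting at most two triples are nonconstant. If there are two, their entries are $(b,b,b+d)$ and $(b',b',b'+d')$, with $|d|=T$ and $d'\in-Cd$.
\end{itemize}

If $h=2$, put the two exceptional indices in different triples. Then $(*)$ shows that $u$ is a dipole. If $h\geq3$ and $K\geq9$, three disjoint unequal pairs extend to three nonconstant triples, contrary to $(*)$.

Finally let $h\geq3$ and $K=6$, so that no value occurs more than three times. Suppose that some triple has three distinct entries. By $(*)$ the other triple is constant, and its value does not occur in the first. Exchanging one index between the two triples then contradicts $(*)$. So $z$ takes two values, three times each, and by $(*)$ their difference has absolute value $T$.
\end{proof}

Let $\Gamma$ be $s$-plateaued. By \eqref{walsh} and Lemma \ref{local}, we can fix a decomposition $z(a)=\kappa(a)\one+u(a)$ for each $a$. Since $u(a)$ has a zero entry, $\kappa(a)$ and the entries of $u(a)$ lie in $\Z[\zeta]$, and they lie in $\Z$ when $a=0$. Let $\Sigma(a)$ be the sum of the entries of $u(a)$. By \eqref{pars},
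\begin{equation}\label{kappa}
K\kappa(a)=p^n\delta_0(a)-\Sigma(a).
\end{equation}
We have $|\Sigma(a)|\in\{0,R\}$, except in the exceptional case of Lemma \ref{local}, where $|\Sigma(a)|=3T$.

\begin{lemma}\label{power}
Let $\Gamma$ be $s$-plateaued, and suppose that $K$ is not a power of $p$. Then $p=2$, some $u(a)$ is a dipole, and $T$ divides $\kappa(0)$.
\end{lemma}

\begin{proof}
Let $a\neq0$. The number $|\Sigma(a)|^2$ is zero or a power of $p$, and $|\kappa(a)|^2=|\Sigma(a)|^2/K^2$ is an algebraic integer. Hence $\Sigma(a)=\kappa(a)=0$. So $z(a)$ is zero or a dipole of the form $d(\ee_i-\ee_j)$. It is nonzero for some $a\neq0$, and therefore $p\leq3$.

Let $m_{ij}$ be the number of $a\neq0$ for which $z(a)$ has support $\{i,j\}$. By \eqref{pars},
\begin{equation}\label{prod}
|A_i||A_j|=T^2m_{ij}\qquad(i\neq j).
\end{equation}
At least two cells have size $\kappa(0)$, so $T^2$ divides $\kappa(0)^2$. This proves the lemma if $p=2$.

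Suppose that $p=3$. Since $z(-a)=\overline{z(a)}$, every $m_{ij}$ is even. As $|V|$ is odd, \eqref{prod} shows that exactly one cell has odd size. The vector $u(0)$ has at most three nonzero entries, all of them odd, and $K\geq6$. So $u(0)$ is a spike. Then $n+s$ is even and $K\kappa(0)=3^n\pm3^{(n+s)/2}$. Since $s<n$ and $3\mid K$, the $3$-adic valuation of $\kappa(0)^2$ is at most $n+s-2$. This contradicts $T^2=3^{n+s-1}$.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be a partition of $V_n^{(p)}$ of depth $K\geq4$, where $p\mid K$. Then the following statements are equivalent.

(i) $\Gamma$ is an $s$-plateaued partition.

(ii) For every $a\in V_n^{(p)}$, the vector $(\chi_{-a}(A_i))_{1\leq i\leq K}$ differs from a constant vector by zero, a spike or (only if $p=2,3$) a dipole.
\end{theorem}

\begin{proof}
Lemma \ref{power} excludes $(p,K)=(3,6)$, so (i) implies (ii) by Lemma \ref{local}. Conversely, constant vectors contribute $0$ to \eqref{walsh}. A spike contributes $d\zeta^{B(i)}$, which has absolute value $R$. A dipole contributes $d(\zeta^{B(i)}-\zeta^{B(j)+b})$, which has absolute value $0$ or $R$.
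\end{proof}

We can now compare with the condition on duals used in \cite{Pl,WWF,WR}.

\begin{theorem}\label{dual}
Let $\Gamma$ be a partition of $V_n^{(p)}$ of depth $K\geq4$, where $p\mid K$. Then the following statements are equivalent.

(i) $\Gamma$ is $s$-plateaued, and all functions it generates have the same Walsh support.

(ii) $\Gamma$ is $s$-plateaued, and no $u(a)$ is a dipole.

(iii) $K=p^m$ and, when the cells are indexed by $V_m^{(p)}$, the components $F_c$ of the label map are $s$-plateaued with a common Walsh support $S$ and a common sign function $\epsilon_{F_c}=\epsilon$. Moreover, there are $G:S\to V_m^{(p)}$ and $g:S\to\F_p$ with $(F_c)^*=G_c+g$ for all $c\neq0$.

If $p\geq5$ or $s=0$, then every $s$-plateaued partition satisfies (i)--(iii).
\end{theorem}

\begin{proof}
If $u(a)$ is a dipole, then $K\geq2p$, so $B(i)-B(j)$ takes every value in $\F_p$ as $B$ varies. Hence $W_{B(F)}(a)$ vanishes for some $B$ but not for all. If $u(a)$ is zero or a spike, then $|W_{B(F)}(a)|$ does not depend on $B$. So (i) and (ii) are equivalent.

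Assume (ii). By Lemma \ref{power}, $K=p^m$. Let $S=\{a:u(a)\neq0\}$, and write
\begin{equation}\label{theta}
u(a)=R\theta(a)\ee_{G(a)},\qquad |\theta(a)|=1,\quad a\in S.
\end{equation}
Then $W_{B(F)}(a)=R\theta(a)\zeta^{B(G(a))}$ on $S$, and $W_{B(F)}=0$ elsewhere. So $\theta=\epsilon\zeta^g$ with $\epsilon$ as in Section II-B, and the choice $B=\langle c,\cdot\rangle$ gives (iii).

Assume (iii). For $a\in S$, the vector $z(a)-R\epsilon(a)\zeta^{g(a)}\ee_{G(a)}$ is orthogonal to all nontrivial characters of $V_m^{(p)}$, and so is constant. For $a\notin S$, the same is true of $z(a)$. Hence (ii) holds by Theorem \ref{main}.

Finally, (ii) is automatic for $p\geq5$, and (i) is automatic for $s=0$.
\end{proof}

\begin{remark}
Theorem \ref{dual} contains \cite[Theorem 6]{Pl}. Let $p$ be odd and $-A_i=A_i$ for all $i$. Then every $z(a)$ is real, and exactly one cell has odd size. If $p=3$ and a dipole occurred, then $T$ would be an integer and $R$ would not. So $u(0)$ would not be a spike, and the number of cells of odd size would be $0$, $2$, $K-2$ or $K$. Thus (ii) holds, and $g=0$ because $\theta$ is real.
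\end{remark}

The next proposition was obtained for weakly regular bent partitions in the proof of \cite[Theorem 1]{WR}.

\begin{proposition}\label{struct}
Let $\Gamma$ satisfy the conditions of Theorem \ref{dual}, and suppose that $p$ is odd or $s=0$. Define $S,\theta,G$ by \eqref{theta}, and put $E_i=G^{-1}(i)$. Then $0\in S$, $n-s$ is even, and $K$ divides $q=p^{(n-s)/2}$. With $r=q/K$ and $\theta=0$ outside $S$, we have
\begin{equation}\label{form}
z_i(a)=p^s\theta(a)\big(q\delta_{E_i}(a)-r\big)+p^sqr\,\delta_0(a).
\end{equation}
Furthermore $\F_p^*E_i=E_i$, $|A_i|=p^s|E_i|$ and $\theta(0)=\pm1$, with $\theta(0)=1$ if $p\geq5$.
\end{proposition}

\begin{proof}
The vectors $z(ta)$, $t\in\F_p^*$, are Galois conjugate, so $\F_p^*E_i=E_i$. If $s=0$, then $S=V$. If $p$ is odd, then $S=-S$ has odd size $p^{n-s}$. In both cases $0\in S$. Since $R\theta(0)$ is an integer, $n-s$ is even and $\theta(0)=\pm1$. Now \eqref{form} follows from \eqref{kappa}.

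For $i\neq j$, Eq.~\eqref{pars} gives
\[
p^n(|A_i|+|A_j|)=\sum_a|z_i(a)-z_j(a)|^2=p^{n+s}(|E_i|+|E_j|).
\]
As $K\geq3$, this yields $|A_i|=p^s|E_i|$ for all $i$. For $i\neq G(0)$ we obtain $|E_i|=q(q-\theta(0))/K$. Since $K$ is a power of $p$, it divides $q$. Finally, $p-1$ divides $|E_i|$, so $\theta(0)\equiv1\pmod{p-1}$.
\end{proof}

\section{Constructions and depths of $s$-plateaued partitions}

We now show that dipoles do occur for $p=2$ and $p=3$. The binary construction restricts the Desarguesian spread to an affine hyperplane and merges some of the pieces. It is dual to the known construction of dual hyperovals as quotients of spreads (see \cite{DK}).

\begin{theorem}\label{binary}
Let $Q=2^{e+1}$ with $e\geq1$. Let $K$ be even with $4\leq K\leq Q$, and suppose that $Q=Kt+\rho$ with $t\in\Z$ and $\rho\in\{0,\pm2\}$. Partition $\F_Q$ into sets $I_1,\dots,I_K$ with $|I_1|=t+\rho$ and $|I_i|=t$ for $i\geq2$. Let $H=\{x\in\F_Q:\Tr(x)=1\}$, and identify $H\times\F_Q$ with $V_{2e+1}^{(2)}$ by a translation. Then the sets
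\[
A_i=\{(x,y)\in H\times\F_Q:\ y/x\in I_i\}
\]
form a $1$-plateaued partition of depth $K$ in which dipoles occur. If $\rho=0$, all generated functions are balanced.
\end{theorem}

\begin{proof}
If $\rho=-2$, then $t$ is odd and $t>1$. So the sets $I_i$ are nonempty in all cases. Here $T=2^e$. Up to sign, the characters of $V_{2e+1}^{(2)}$ are the functions $(-1)^{\Tr(\alpha x+\beta y)}$. The sum of such a function over $\{(x,vx):x\in H\}$ is $T$ if $\alpha+\beta v=0$, is $-T$ if $\alpha+\beta v=1$, and is $0$ otherwise.

If $\beta\neq0$, the vector of sums over the cells is therefore $T(\ee_i-\ee_j)$, where $\alpha/\beta\in I_i$ and $(\alpha+1)/\beta\in I_j$. This is zero or a dipole. Dipoles occur, since any two distinct elements of $\F_Q$ have the form $\alpha/\beta$, $(\alpha+1)/\beta$. If $\beta=0$, the vector is zero or $\pm(Tt\one+\rho T\ee_1)$. Theorem \ref{main} now applies. When $\rho=0$, all cells have the same size.
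\end{proof}

For $p=3$ we first need a partition of an auxiliary space. Let $K=3^m$ with $m\geq2$. A \emph{tile} in $\F_3^{2m}$ is a set
\[
P=\{\iota(t):\ t\in\F_K^*,\ \ell(t)\neq0\},
\]
where $\iota:\F_K\to\F_3^{2m}$ is an injective $\F_3$-affine map, and $\ell:\F_K\to\F_3$ is affine and not identically zero.

\begin{lemma}\label{tiles}
The space $\F_3^{2m}$ can be partitioned into $(3K+1)/2$ tiles.
\end{lemma}

\begin{proof}
Taking $\ell=1$, $\ell=\Tr$ and $\ell=\Tr+1$, we see that the following sets are tiles: an $m$-dimensional flat with any one point removed; the union of two distinct parallel $(m-1)$-dimensional flats; and such a union with any one point removed.

Write $\F_3^{2m}=\F_3^{m-1}\times\F_3^{m+1}$. Let $D\subseteq\F_3^{m+1}$ be the union of two distinct parallel $(m-1)$-dimensional flats, so that $|D|=2K/3$. Since $D$ lies in a hyperplane, some affine line meets $D$ in exactly one point. The $3K-3$ points of $\F_3^{m+1}$ off this line can be split into pairs, each containing at most one point of $D$. Take the tile $\{0\}\times D$ and the tiles $(\F_3^{m-1}\times N)\setminus(\{0\}\times D)$, where $N$ runs over the line and the pairs.
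\end{proof}

The next construction is of Maiorana--McFarland type. The use of quadratic functions whose Gauss sums have opposite signs follows the construction of non-weakly regular bent functions in \cite{CMM}.

Fix a partition as in Lemma \ref{tiles}, with maps $\iota_P,\ell_P$, and choose distinct elements $\alpha_P\in\F_{3K}$, one for each tile. Let $k\geq m$, let $\xi$ be a nonsquare in $\F_{3^k}$, and let $\pi:\F_{3K}\to\F_K$ and $\pi':\F_{3^k}\to\F_K$ be surjective $\F_3$-linear maps. For $x=(x_1,x_2)\in X=\F_K\times\F_{3K}$ and $w\in\F_{3^k}$, put
\[
L_P(x)=x_1+\pi(\alpha_Px_2),\qquad H_1(w)=\pi'(w^2),\qquad H_{-1}(w)=\pi'(\xi w^2).
\]

\begin{theorem}\label{ternary}
Define $F:X\times\F_3^{2m}\times\F_{3^k}\to\F_K$ by
\[
F(x,y,w)=\frac{L_P(x)+H_{\ell_P(t)}(w)}{t},\qquad\text{where } y=\iota_P(t)\in P.
\]
Then the preimage sets of $F$ form a $1$-plateaued partition of $V_{4m+k+1}^{(3)}$ of depth $3^m$ in which dipoles occur. All generated functions are balanced.
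\end{theorem}

\begin{proof}
Here $R=|X|3^{k/2}$. Consider the character indexed by $(a,b,c)$. For fixed $y=\iota_P(t)$ and $w$, the condition $F(x,y,w)=i$ reads $L_P(x)=it-H_{\ell_P(t)}(w)$. It has $|X|/K$ solutions $x$. So $z(a,b,c)$ is constant if $a=0$. In particular, all cells have the same size.

Let $a\neq0$. The sum over these $x$ vanishes unless $\langle a,\cdot\rangle=\Tr(\gamma L_P(\cdot))$ for some $\gamma\in\F_K^*$. This happens for at most one pair $(P,\gamma)$, because the coefficient of $x_1$ determines $\gamma$, and that of $x_2$ then determines $\alpha_P$. If there is no such pair, then $z(a,b,c)=0$. Otherwise, dropping the subscript $P$,
\[
z_i(a,b,c)=\frac{|X|}{K}\sum_{t\neq0,\ \ell(t)\neq0}\omega^{-\Tr(\gamma it)-\langle b,\iota(t)\rangle}\Lambda_{\ell(t)},\qquad
\Lambda_j=\sum_w\omega^{\Tr(\gamma H_j(w))-\Tr(cw)}.
\]
The quadratic forms in $\Lambda_1$ and $\Lambda_{-1}$ are $\Tr(\gamma'w^2)$ and $\Tr(\gamma'\xi w^2)$ for some $\gamma'\neq0$. By the evaluation of quadratic Gauss sums \cite[Theorem 5.33]{LN}, $|\Lambda_1|=3^{k/2}$ and $-\Lambda_{-1}/\Lambda_1$ is a power of $\omega$. So there are $\Lambda\in\mathbb{C}$ with $|\Lambda|=3^{k/2}$ and $h\in\F_3$ such that
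\[
\Lambda_j=\Lambda\,\omega^{hj}\,\frac{\omega^j-\omega^{-j}}{\omega-\omega^{-1}}\qquad(j=\pm1).
\]
The right side vanishes at $j=0$, and a term with $t=0$ does not depend on $i$. Hence, up to a constant vector, we may sum over all $t\in\F_K$. Write $\ell(t)=\Tr(\nu t)+\tau$ and $h\ell(t)-\langle b,\iota(t)\rangle=\Tr(\mu t)+\tau'$. Then $z(a,b,c)$ differs from a constant vector by
\[
\frac{|X|\Lambda\,\omega^{\tau'}}{\omega-\omega^{-1}}\big(\omega^{\tau}\ee_{(\mu+\nu)/\gamma}-\omega^{-\tau}\ee_{(\mu-\nu)/\gamma}\big).
\]
This is a dipole if $\nu\neq0$, which is the case for some tiles. If $\nu=0$, then $\tau\neq0$ and it is a spike. Theorem \ref{main} completes the proof.
\end{proof}

Theorems \ref{dual}, \ref{binary} and \ref{ternary} and Proposition \ref{struct} answer the first two questions in \cite[Section VI]{Pl}.

\begin{corollary}\label{questions}
If $p\geq5$, the functions generated by an $s$-plateaued partition are all unbalanced and have a common Walsh support. If $p=2$ or $3$, then for every $p^m\geq4$ there is a $1$-plateaued partition of depth $p^m$ whose functions are all balanced and do not have a common Walsh support.
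\end{corollary}

We now determine the possible depths. The case $s=0$ of part (i) is known \cite{AM,Wu}.

\begin{theorem}\label{depth}
Let $0\leq s<n$, $K\geq4$ and $p\mid K$.

(i) Let $p\geq5$ or $s=0$. An $s$-plateaued partition of $V_n^{(p)}$ of depth $K$ exists if and only if $n-s$ is even and $K=p^m$ with $2m\leq n-s$.

(ii) Let $p=2$ and $s\geq1$. Such a partition exists if and only if $n-s=2e$ is even, $K\leq2^{e+1}$, and $K$ divides one of $2^{e+1}-2$, $2^{e+1}$, $2^{e+1}+2$.

(iii) Let $p=3$ and $s\geq1$. If such a partition exists, then $K=3^m$ with $2m\leq n-s$. Conversely, one of depth $3^m$ exists if $n-s$ is even and $n-s\geq2m$, and also if $n-s\geq5m$.
\end{theorem}

\begin{proof}
Existence follows from spreads, from Theorems \ref{binary} and \ref{ternary}, and from taking products with $V_{s-1}^{(p)}$. Necessity in (i) is contained in Proposition \ref{struct}. So let $p\leq3$, and let $\Gamma$ be $s$-plateaued. We first show that
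\begin{equation}\label{bound}
KT\leq p^n+R.
\end{equation}
Choose $i\neq j$ with $u_i(0)=u_j(0)=0$, so that $|A_i|=|A_j|=\kappa(0)$. Since $A_i\neq A_j$, there is $a\neq0$ with $z_i(a)\neq z_j(a)$, and we may assume $u_i(a)\neq0$. By \eqref{kappa}, $\kappa(0)\geq|z_i(a)|\geq T-R/K$. This gives \eqref{bound} if $\Sigma(0)\geq0$. If $\Sigma(0)=-R$, then some entry of $u(0)$ is at most $-T$. Since cells are nonempty, $\kappa(0)>T$, and \eqref{bound} follows again.

Let $p=2$. Then $n-s=2e$ with $e\geq1$, and \eqref{bound} reads $K\leq2^{e+1}+2$. This proves (ii) when $K$ is a power of $2$. Otherwise $\kappa(0)=Tt$ for an integer $t\geq1$ by Lemma \ref{power}, and $Kt=2^{e+1}-\Sigma(0)/T$ with $\Sigma(0)/T\in\{0,\pm2\}$. If $\Sigma(0)<0$, we have seen that $t\geq2$. Hence $K\leq2^{e+1}$ in all cases.

Let $p=3$. By Lemma \ref{power}, $K=3^m\geq9$. Eq.~\eqref{bound} reads $K\leq3^{(n-s+1)/2}+\sqrt3$, which forces $2m\leq n-s+1$. Suppose that equality holds. Then $3^n=KT$ and $R$ is irrational, so $u(0)$ is not a spike. It is not a dipole either, since $u(0)=T(\ee_i-\ee_j)$ would give $\kappa(0)=T$ and $|A_j|=0$. So every cell has size $T$.

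Let $a\neq0$. A spike $u(a)$ would give $|z_i(a)|=R(1-1/K)>T$ for some $i$, which is impossible. A dipole with $\Sigma(a)=0$ would give $z_i(a)=-z_j(a)$, both of absolute value $T$. This is also impossible, because a sum of $T$ cube roots of unity with absolute value $T$ lies in $\{T,T\omega,T\omega^2\}$. So if $z(a)\neq0$, then $u(a)$ is a dipole with $|\Sigma(a)|=R$, and $\sum_i|z_i(a)|^2=2T^2-3T^2/K$.

Let $N$ be the number of such $a$. By \eqref{pars}, $KT^2+N(2-3/K)T^2=K^2T^2$, that is,
\[
N(2K-3)=K^2(K-1).
\]
But $2K/3-1>1$ divides $2K-3$ and is coprime to both $K$ and $K-1$. This contradiction proves $2m\leq n-s$.
\end{proof}

\begin{remark}
Every odd integer divides $2^e-1$ for some $e$. So the depths that occur for $p=2$ are exactly the powers of $2$ and the integers $K\equiv2\pmod4$. For example, Theorem \ref{binary} gives a $1$-plateaued partition of $V_5^{(2)}$ of depth $6$, with cell sizes $12,4,4,4,4,4$.
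\end{remark}

\section{Partitions of large depth and spreads}

In this section we use the notation of Proposition \ref{struct}, and put $i_0=G(0)$. We begin with the largest depth. For weakly regular bent partitions the following result is proved in \cite{WR}, where the third moment count below also appears.

\begin{theorem}\label{max}
Let $p\geq5$ or $s=0$, and let $\Gamma$ be an $s$-plateaued partition of $V_n^{(p)}$ of depth $K=p^{(n-s)/2}\geq4$. Then $\Gamma$ is obtained from a spread, unless $(p,n,s)=(2,4,0)$ and some cell is a single point.
\end{theorem}

\begin{proof}
Here $K=q$ and $r=1$.

\emph{Case I: $\theta(0)=-1$.} Then $p\leq3$, so $s=0$. By \eqref{form}, $|A_{i_0}|=1$, and hence $E_{i_0}=\{0\}$. After a translation $A_{i_0}=\{0\}$, and \eqref{form} gives $\theta(a)=-1$ for all $a$. Let $i\neq i_0$. Then $z_i(0)=q+1$, $z_i(a)=1-q$ for the $q+1$ elements $a\in E_i$, and $z_i(a)=1$ otherwise. The number of triples in $A_i^3$ with sum $0$ is
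\[
q^{-2}\sum_az_i(a)^3=(q+1)(4-q).
\]
So $q=4$, which is the stated exception.

\emph{Case II: $\theta(0)=1$.} Let $i\neq i_0$. Then $|A_i|=p^s(q-1)$, $|E_i|=q-1$, and $z_i(a)=|A_i|\theta(a)$ for $a\in E_i$. So $\zeta^{-\langle a,x\rangle}=\theta(a)$ for all $a\in E_i$ and $x\in A_i$, and $A_i$ lies in a coset $Y_i$ of $E_i^\perp$. We have $p^s(q-1)\leq|Y_i|\leq p^n/q=p^sq$. Hence $|Y_i|=p^sq$, and $E_i\cup\{0\}$ is a subspace.

Put $C=Y_i\setminus A_i$. By \eqref{form}, $\chi_{-a}(C)=p^s\theta(a)$ for all $a\in V$. So $C$ does not depend on $i$. As $|C|=p^s$, it lies in a coset of $S^\perp$. Since $|S|=p^{n-s}$, it follows that $S$ is a subspace and $C$ is a full coset of $S^\perp$. All $z_i$ vanish outside $S$, so every cell is a union of cosets of $S^\perp$.

Passing to $V/S^\perp$ and translating, we may assume that $s=0$, $C=\{0\}$ and $\theta=1$. The $Y_i$ are then $q-1$ subspaces of order $q$ that meet pairwise in $0$. It remains to show that $A_{i_0}$ is the union of two more such subspaces.

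The set $A_{i_0}^*$ has size $2(q-1)$, and its nontrivial character sums lie in $\{q-2,-2\}$. For $q\geq7$ we apply Lemma \ref{net} with $t=2$. For $q=5$, the space $V$ has exactly six subspaces of order $5$, and they form a spread. For $q=4$, an $\F_2$-linear isomorphism $V\to\F_4^2$ takes the three $Y_i$ to $x=0$, $y=0$ and $x=y$, which belong to the Desarguesian spread.
\end{proof}

\begin{corollary}\label{AMproblem}
Let $n$ be even. All bent partitions of $V_n^{(p)}$ of depth $p^{n/2}$ are obtained from spreads if and only if $p^{n/2}\notin\{3,4\}$.
\end{corollary}

\begin{proof}
Put $q=p^{n/2}$. For $q\geq5$ this is Theorem \ref{max}. For $q=2$ the cells have sizes $1$ and $3$, and the claim is clear. For $q=3,4$, every balanced map $\F_q\to\F_p$ is affine. So the preimage sets of the vectorial bent function $w\mapsto w^{q+1}$ on $\F_{q^2}$ form a bent partition (compare \cite{WR} for $q=4$). It has a cell of size $1<q-1$, so it is not obtained from a spread.
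\end{proof}

The conclusion persists far below the largest depth.

\begin{theorem}\label{large}
Every bent partition of $V_n^{(p)}$ whose depth satisfies $K^3\geq7p^n$ is obtained from a spread. In particular, this holds if $K\geq2p^{n/3}$.
\end{theorem}

\begin{proof}
The hypothesis gives $K\geq4$, as there is no bent partition of $V_1^{(3)}$ into three nonempty cells. Since $p^n=q^2=K^2r^2$, it says that $K\geq7r^2$. Put $\varepsilon=\theta(0)$.

\emph{Step 1: the sets $E_i$ have two nontrivial character values.} The sums $\chi_d(E_i)$ are integers, because $\F_p^*E_i=E_i$. For $d\neq0$ put
\[
\beta_i(d)=\frac{\chi_d(E_i)+\varepsilon r}{K},\qquad\text{so that}\qquad\sum_i\beta_i(d)=\varepsilon r.
\]
By \eqref{form},
\[
|z_i(a)|^2=(q^2-2qr)\delta_{E_i}(a)+r^2+\big(q^2r^2+2\varepsilon qr(q\delta_{i,i_0}-r)\big)\delta_0(a).
\]
Fourier inversion gives, for $d\neq0$,
\[
|A_i\cap(A_i+d)|=\chi_d(E_i)-2\beta_i(d)+r^2+2\varepsilon r\delta_{i,i_0}.
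\]
Hence $2\beta_i(d)$ is an integer, and $0\leq(K-2)\beta_i(d)+r^2+r$. Since $K-2>2(r^2+r)$, we conclude that $\beta_i(d)\geq0$ for all $i$. Therefore $\varepsilon=1$ and $0\leq\beta_i(d)\leq r$.

Let $i\neq i_0$. Then $0\notin E_i$ and $|E_i|=r(q-1)$. Fourier inversion and Parseval's identity for $\delta_{E_i}+r\delta_0$ give
\[
\sum_{d\neq0}\beta_i(d)=r^2(q-1),\qquad\sum_{d\neq0}\beta_i(d)^2=r^3(q-1).
\]
So $\sum_{d\neq0}\beta_i(d)(r-\beta_i(d))=0$, and $\beta_i(d)\in\{0,r\}$. The same then holds for $\beta_{i_0}(d)$, since the $\beta_i(d)$ are nonnegative with sum $r$. Thus $\chi_d(E_i)\in\{-r,q-r\}$ for all $i$ and all $d\neq0$.

\emph{Step 2: the spread.} We have $|E_{i_0}^*|=(r+1)(q-1)$, and
\[
q-1\geq7r^3-1>4r^3+5r^2-3r-1=(4r+1)(r^2+r-1).
\]
So Lemma \ref{net} applies to $E_{i_0}^*$ with $t=r+1$, and to each other $E_i$ with $t=r$. We obtain a spread $X_0,\dots,X_q$ of $V$ such that each $X_j^*$ lies in one $E_i$, and each $E_i$ with $i\neq i_0$ contains $r$ of them. The subspaces $U_j=X_j^\perp$ also form a spread.

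\emph{Step 3: recovering the cells.} Let $X_j^*\subseteq E_i$ with $i\neq i_0$. For a coset $C=x+U_j$, put $\psi(C)=q^{-1}\sum_{a\in X_j}\theta(a)\zeta^{\langle a,x\rangle}$. By \eqref{form}, for every $k$,
\begin{equation}\label{coset}
|A_k\cap C|=q^{-1}\sum_{a\in X_j}z_k(a)\zeta^{\langle a,x\rangle}=(q\delta_{k,i}-r)\psi(C)+r+\delta_{k,i_0}-\delta_{k,i}.
\end{equation}
Taking $k\neq i,i_0$ shows that $r\psi(C)$ is an integer. Taking $k=i$ shows that $\psi(C)\geq-(r-1)/(q-r)>-1/r$, as $q>r^2$. So $\psi(C)\geq0$.

On the other hand, $\sum_C\psi(C)=\theta(0)=1$, and $\sum_C\psi(C)^2=1$ because $|\theta|=1$. Hence $\psi(C_j)=1$ for one coset $C_j$ of $U_j$. By \eqref{coset}, $C_j$ consists of $q-1$ points of $A_i$ and one point $x_j$ of $A_{i_0}$.

Suppose that $X_j$ and $X_{j'}$ belong to two different indices $i,i'\neq i_0$. The cosets $C_j$ and $C_{j'}$ meet in a point. This point must lie in $A_{i_0}$, so $x_j=x_{j'}$. As there are at least two indices other than $i_0$, all these points $x_j$ equal a single point $x$. For $i\neq i_0$, the cell $A_i$ therefore contains $r$ of the sets $x+U_j^*$. It is their union, since $|A_i|=r(q-1)$. The cell $A_{i_0}$ is the rest of $V$.
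\end{proof}

Our last result shows that the exponent $1/3$ cannot be replaced by $1/4$. It also shows that, for $s=0$, Theorem \ref{dual} covers more partitions than the characterization in \cite{WR}.

\begin{theorem}\label{nwr}
Let $K=p^m\geq4$. Let $F_0:\F_{K^2}\to\F_K$ be the label map of a partition of depth $K$ obtained from a spread of $\F_{K^2}$ without translation. Define $F:\F_K\times\F_K\times\F_{K^2}\to\F_K$ by
\[
F(x,y,w)=\begin{cases}(x+w^{K+1})/y,&y\neq0,\\ F_0(w),&y=0.\end{cases}
\]
Then the preimage sets of $F$ form a bent partition of depth $p^{n/4}$, where $n=4m$, that is not obtained from a spread. If $p$ is odd, none of the functions it generates is weakly regular.
\end{theorem}

\begin{proof}
Here $R=K^2$. Let $a=(\alpha,\beta,\gamma)$. If $\alpha=0$, the points with $y\neq0$ contribute a constant vector to $z(a)$. The points with $y=0$ contribute $K$ times the vector of $F_0$ at $\gamma$. So $u(a)$ is a spike with $\theta(a)=1$.

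If $\alpha\neq0$, the points with $y=0$ contribute nothing. Substituting $x=iy-w^{K+1}$ gives
\[
z_i(a)=(K\delta_{i,-\beta/\alpha}-1)\sum_w\zeta^{\Tr(\alpha w^{K+1})-\Tr(\gamma w)}.
\]
We shift $w$ by $\gamma^K/\alpha$, and use that $w^{K+1}$ takes each value in $\F_K^*$ exactly $K+1$ times. The last sum then equals $-K\zeta^{-\Tr(\gamma^{K+1}/\alpha)}$. So $u(a)$ is a spike with $\theta(a)=-\zeta^{-\Tr(\gamma^{K+1}/\alpha)}$, and the partition is bent by Theorem \ref{main}.

For odd $p$, every generated function has sign $1$ when $\alpha=0$ and sign $-1$ when $\alpha\neq0$. Finally, for a bent partition obtained from a spread, $\theta$ is an additive character of $V$. That is not the case here, since $\theta(\alpha,0,0)=-1$ for all $\alpha\in\F_K^*$ and $K\geq4$.
\end{proof}

\section{Conclusion}

We characterized the $s$-plateaued partitions of depth at least $4$ in every characteristic, with no symmetry or regularity assumption. For $p\geq5$ or $s=0$ they are exactly the partitions given by the known condition on duals, while for $p=2,3$ there are further ones. We determined which depths occur for each prime, answered the spread question for all bent partitions, and extended the answer to all depths $K\geq2p^{n/3}$.

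The following questions are not settled by our results.
\begin{itemize}
\item For $m\geq2$, $s\geq1$ and $n-s$ odd with $2m<n-s<5m$, does $V_n^{(3)}$ have an $s$-plateaued partition of depth $3^m$? These are the only parameters left undecided by Theorem \ref{depth}.
\item What is the infimum of the exponents $c$ such that, for large $n$, every bent partition of depth at least $p^{cn}$ is obtained from a spread? By Theorems \ref{large} and \ref{nwr}, it lies between $1/4$ and $1/3$.
\item Which $s$-plateaued partitions attain the largest possible depth when $p=2,3$ and $s\geq1$?
\end{itemize}

\end{document}
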